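# Sharp weighted inequalities and exact norms for the Fock projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Fefferman–Stein inequality for the Fock projection, valid for every weight. From it we compute the exact norm of the projection between $\ell^r$-valued Gaussian $L^p$ and $L^q$ spaces, for all $r$ when $p\le q$ and for an explicit range of $r$ when $q<p$. The norm formulas of Dostanić–Zhu and Gryc–Kemp are special cases. For scalar functions and $q<p$, we find the exact threshold at which the norm formula for $p\le q$ stops being valid. Beyond that threshold we find the exact exponential growth rate of the norm in the dimension.

## 1. Introduction

Let $\lambda$ be Lebesgue measure on $\mathbb C^n$ divided by $\pi^n$, and let $dv_s=s^ne^{-s|z|^2}d\lambda$. For $t>0$ consider
$$S_tf(z)=\int e^{t\langle z,w\rangle}f(w)\,dv_t(w),\qquad T_tf(z)=\int |e^{t\langle z,w\rangle}|\,f(w)\,dv_t(w).$$
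Write $p'$ for the conjugate exponent, and put
$$C_p=2\,p^{-1/p}\,p'^{-1/p'},\qquad C_1=C_\infty=2.$$

### Previous results

Dostanić and Zhu [DZ] proved that $S_t$ and $T_t$ are bounded on $L^p(v_s)$ exactly when $pt=2s$, a criterion implicit in [JPR]. They showed that in this case $\|S_t\|\le\|T_t\|=2^n$. Gryc and Kemp [GK] then proved $\|S_t\|=C_p^n$, using Lieb's theorem on Gaussian maximizers [L]. Furdui [F] computed norms for a related special family of operators.

Now regard the operators as maps $L^p(v_s)\to L^q(v_\sigma)$, with $1\le p,q<\infty$ and $s,\sigma>0$. They are bounded exactly when
$$pt>s,\qquad \rho:=\Big(\frac{pq\,t^2}{4\sigma(pt-s)}\Big)^{1/2}\le1,\qquad\text{and }\rho<1\text{ if }q<p. \tag{B}$$
For this problem see [BEY] and Fang–Tien [FT]. The latter completes work of Hou–Liu and Liu–Shi–Wei and classifies boundedness and compactness on mixed-norm spaces.

For general weights, Isralowitz [I] and Chen–Wang [CW] characterize boundedness by restricted $A_p$ conditions. These characterizations do not give exact constants.

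### New results

Write $\gamma_\tau=v_{1/\tau}$, $\gamma_0=\delta_0$ and $\gamma=\gamma_1$. When $pt=2s$, the operator $S_t$ on $L^p(v_s)$ is isometrically conjugate to the following operator on $L^p(\lambda)$:
$$Pf(z)=\int e^{-|z|^2/2+\langle z,w\rangle-|w|^2/2}f(w)\,d\lambda(w).$$
For $1\le p<2$ put $\kappa=2/p-1$. For measurable $V\ge0$ define
$$M_pV=\big(\gamma_{2\kappa}*V^{1/\kappa}\big)^{\kappa},\qquad M_2V(w)=\operatorname*{ess\,sup}_z\,V(z)e^{-|z-w|^2/2}.$$

**Theorem 1.** *Let $1\le p\le2$. For every measurable $V\ge0$ and every $f\in L^p(\lambda)$,*
$$\|V\,Pf\|_{L^p(\lambda)}\le C_p^n\,\|(M_pV)\,f\|_{L^p(\lambda)}. \tag{1}$$
*The constant is optimal. For $1<p<2$ the weight is also optimal in the following sense. Suppose (1) holds for all $V$ and $f$ with $(\mu*V^\nu)^{1/\nu}$ in place of $M_pV$, where $\mu$ is a probability measure and $\nu>0$. Then $\mu=\gamma_{2\kappa}$ and $\nu\ge1/\kappa$, so that $(\mu*V^\nu)^{1/\nu}\ge M_pV$.*

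The case $V\equiv1$, with duality, is the Gryc–Kemp theorem. Taking $p=2$ and $V=\mathbf 1_{\Omega_1}$ gives a dimension-free bound for arbitrary measurable sets:
$$\|\mathbf 1_{\Omega_1}P\mathbf 1_{\Omega_2}\|_{L^2\to L^2}\le e^{-\operatorname{dist}(\Omega_1,\Omega_2)^2/2}.$$

For an operator $K:L^p\to L^q$ and $1\le r\le\infty$, let $\|K\|_{[r]}$ be the best constant in
$$\big\|\,\|(Kf_j)_j\|_{\ell^r}\big\|_q\le \|K\|_{[r]}\,\big\|\,\|(f_j)_j\|_{\ell^r}\big\|_p$$
over finite families $(f_j)$. Throughout, a factor with exponent zero equals $1$. Put
$$x=\frac1q,\qquad y=\frac1{p'},\qquad \mathcal A=t\,s^{-1/p}\Big(\frac{p-1}{pt-s}\Big)^{1/p'}.$$
For $0\le\theta\le1$ define
$$E(\theta)=\sup_{m\ge0}\ \exp\int_0^m\log\frac{\rho^2(x+u)(y+u)}{(\theta+u)(1-\theta+u)}\,du. \tag{2}$$
Clearly $E(\theta)=E(1-\theta)\ge1$. If the supremum is attained at some $m>0$, then $m$ solves the quadratic equation
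$$\rho^2(x+m)(y+m)=(\theta+m)(1-\theta+m), \tag{3}$$
and integration gives
$$E(\theta)=\frac{(1+m/x)^x\,(1+m/y)^y}{(1+m/\theta)^\theta\,(1+m/(1-\theta))^{1-\theta}}. \tag{4}$$

In the next two theorems we assume (B), and all norms are from $L^p(v_s)$ to $L^q(v_\sigma)$.

**Theorem 2.** *Let $1\le r\le\infty$. Suppose that $p\le q$, or that $q<p$ and $\min(1/r,1/r')\le\min(1/q,1/p')$. Then*
$$\|S_t\|_{[r]}=\big(\mathcal A\,E(1/r)\big)^n.$$
*In particular:*

1. *If $q=p$, $\sigma=s$ and $pt=2s$, then for every $1\le r\le\infty$,*
$$\|S_t\|_{[r]}=\max(C_p,C_r)^n. \tag{5}$$
2. *For all $p,q$ we have $\|T_t\|=\|S_t\|_{[1]}=(\mathcal A\,E(1))^n$.*
3. *If $p\le q$, then $\|S_t\|=\mathcal A^n$.*

Formula (5) is the Dostanić–Zhu identity at $r=1$ and the Gryc–Kemp identity at $r=p$.

**Theorem 3.** *Let $1\le q<p<\infty$ and $\theta_*=\min(1/2,1/q,1/p')$.*

*(a) In every dimension, $\|S_t\|\ge\mathcal A^n$. Equality holds if and only if*
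$$\rho^2\le \frac{\theta_*(1-\theta_*)}{xy}=\begin{cases}q/p,&p\le2,\\ qp'/4,&q\le2\le p,\\ p'/q',&q\ge2.\end{cases}$$

*(b) For all parameters satisfying (B),*
$$\|S_t\|\le\big(\mathcal A\,E(\theta_*)\big)^n\qquad\text{and}\qquad\lim_{n\to\infty}\|S_t\|^{1/n}=\mathcal A\,E(\theta_*).$$

*(c) If $q\le2\le p$, the bound in (b) is exact up to a factor depending only on $p$ and $q$:*
$$\|S_t\|\ge\frac{\Gamma(1+q/2)^{1/q}}{\Gamma(1+p/2)^{1/p}}\,\big(\mathcal A\,E(\theta_*)\big)^n.$$

To my knowledge, Theorem 1, the vector-valued formula in Theorem 2, and Theorem 3 are new. Items 2 and 3 of Theorem 2 are by-products that are also within reach of Lieb's theorem. That theorem does not cover arbitrary weights, general $\ell^r$-valued norms, or the Fock kernel with $q<p$. Above the threshold in Theorem 3(a), we do not determine the exact scalar norm in a fixed dimension.

The proof of Theorem 1 adapts the Beckner–Janson flow from complex hypercontractivity [J, IV]; see [IK] for multifunction versions of that flow. We let the weight evolve along with the function, in a way that completes a square. The passage from weighted to vector-valued inequalities follows Fefferman and Stein [FS]. The randomization in Section 6 goes back to Marcinkiewicz and Zygmund [MZ].

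## 2. Preliminaries

We compute operator norms on bounded, compactly supported functions. By truncation and Fatou's lemma, the resulting inequalities extend to all functions for which the defining integrals converge absolutely.

We use three standard facts.

- We have $\|K\|\le\|K\|_{[r]}$. Passing to the adjoint replaces $(p,q,r)$ by $(q',p',r')$, and hence $(x,y)$ by $(y,x)$.
- For $r<\infty$, the $\ell^r$-valued inequality implies the $L^r(\gamma_\tau)$-valued inequality with the same constant. To see this, take conditional expectations on an increasing, generating sequence of finite partitions.
- If the kernel of $K$ is continuous and nowhere zero, then $\|K\|_{[1]}$ and $\|K\|_{[\infty]}$ both equal the norm of the operator with kernel $|K|$. The upper bounds hold pointwise. For the lower bound when $r=\infty$, take $f_j=f\,\overline{K(z_j,\cdot)}/|K(z_j,\cdot)|$, with $f\ge0$ and $(z_j)$ dense. Duality gives the case $r=1$.

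For $a,b,t>0$, let $G_{a,b,t}:L^p(\lambda)\to L^q(\lambda)$ have kernel
$$e^{-a|z|^2+t\langle z,w\rangle-b|w|^2}.$$
Dilating $z$ and $w$ shows that the quantities
$$\mathcal N_r=(a/x)^{nx}(b/y)^{ny}\|G_{a,b,t}\|_{[r]},\qquad \mathcal N=(a/x)^{nx}(b/y)^{ny}\|G_{a,b,t}\| \tag{6}$$
depend on $a,b,t$ only through $\rho=t/(2\sqrt{ab})$.

The map $f\mapsto s^{n/p}e^{-s|w|^2/p}f$ is an isometry of $L^p(v_s)$ onto $L^p(\lambda)$. Together with its analogue for $L^q(v_\sigma)$, it turns $S_t$ into
$$t^n\sigma^{n/q}s^{-n/p}\,G_{\sigma/q,\;t-s/p,\;t}.$$
The corresponding $\rho$ is the one in (B), and
$$\|S_t\|_{[r]}=\mathcal A^n\mathcal N_r,\qquad \|S_t\|=\mathcal A^n\mathcal N. \tag{7}$$

**Lemma 4.** *The quantities $\mathcal N$ and $\mathcal N_r$ are nondecreasing and left-continuous in $\rho$. They are infinite for $\rho>1$.*

*Proof.* Let $0<\delta<1$. By holomorphy, $G_{a,b,\delta t}f(z)$ is the average of $G_{a,b,t}f(e^{i\vartheta}z)$ against the Poisson kernel at $\delta$. Minkowski's inequality gives monotonicity, and Fatou's lemma then gives left-continuity.

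The functions $k_\zeta(z)=e^{-|z|^2/2+\langle z,\zeta\rangle-|\zeta|^2/2}$ have $L^p(\lambda)$ and $L^q(\lambda)$ norms independent of $\zeta$. The reproducing formula gives
$$G_{1/2,1/2,\rho}\,k_\zeta=e^{(\rho^2-1)|\zeta|^2/2}k_{\rho\zeta}.$$
Letting $|\zeta|\to\infty$ proves the last assertion. ∎

## 3. Proof of Theorem 1

The kernel of $P$ has modulus $e^{-|z-w|^2/2}$. Hence $P$ is bounded on every $L^p(\lambda)$, and Fubini's theorem gives (1) for $p=1$.

Fix $1<p<2$ and set
$$\alpha=2/p=1+\kappa,\qquad\beta=2/p'=1-\kappa.$$
Then $\alpha\beta=1-\kappa^2$ and $C_p^p=\alpha\beta^{p-1}$. We write $\partial$ for the holomorphic gradient and $\Delta=\sum_j\partial_j\bar\partial_j$. With this normalization, $\partial_\tau\gamma_\tau=\Delta\gamma_\tau$.

**Step 1: the flow.** Assume first that
$$f(w)=\phi(w,\bar w)\,e^{-|w|^2/(p\beta)}$$
with $\phi$ a polynomial. Assume also that $V^{1/\kappa}$ is a positive constant plus a nonnegative function in $C_c^\infty$. For $0\le\tau\le1$ and $u,z\in\mathbb C^n$, define
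$$\Phi(\tau,u,z)=\int\phi(u+\beta z+\xi,\ \bar u+\bar\xi)\,d\gamma_{\beta(1-\tau)}(\xi),$$
$$h(\tau,u,z)=(\gamma_{2\kappa\tau}*V^{1/\kappa})(u+z).$$
The function $\Phi$ is a polynomial, and
$$\bar\partial_z\Phi=0,\qquad\partial_z\Phi=\beta\,\partial_u\Phi,\qquad\partial_\tau\Phi=-\beta\Delta_u\Phi. \tag{8}$$
At the endpoints we have $\Phi(1,u,0)=\phi(u,\bar u)$ and
$$\Phi(0,0,z)=\int e^{\langle z,\xi\rangle}\phi(\xi,\bar\xi)\,d\gamma_\beta(\xi)=\beta^{-n}e^{|z|^2/2}Pf(z). \tag{9}$$
For the first equality in (9), expand in powers of $z$ and use $\int\bar\xi_jF\,d\gamma_\beta=\beta\int\partial_jF\,d\gamma_\beta$. The second follows from $\frac12+\frac1{p\beta}=\frac1\beta$.

**Step 2: a pointwise inequality.** Put
$$\mathcal L=\partial_\tau+\beta\Delta_u-\alpha\Delta_z,\qquad Q(g)=\beta|\partial_ug|^2-\alpha|\partial_zg|^2.$$
For real $g$ we have $\mathcal Le^g=e^g(\mathcal Lg+Q(g))$.

Fix $\varepsilon>0$ and put $N=|\Phi|^2+\varepsilon$. Define the vectors
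$$A=\frac{\bar\Phi\,\partial_u\Phi}N,\qquad B=\frac{\Phi\,\partial_u\bar\Phi}N,\qquad D=2\kappa\,\partial_u\log h=2\kappa\,\partial_z\log h.$$
By (8), $\partial_u\log N=A+B$ and $\partial_z\log N=\beta A$. Also by (8), and because $|\Phi|^2\le N$,
$$\mathcal LN=\beta\big(\kappa^2|\partial_u\Phi|^2+|\partial_u\bar\Phi|^2\big)\ge\beta N\big(\kappa^2|A|^2+|B|^2\big).$$
Consequently
$$\mathcal L\log N=\frac{\mathcal LN}N-\beta|A+B|^2+\alpha\beta^2|A|^2\ge-2\beta\operatorname{Re}\langle A,B\rangle.$$
Since $2\kappa+\beta-\alpha=0$, we have $\mathcal Lh=0$. Therefore
$$\mathcal L(2\kappa\log h)=-2\kappa\,Q(\log h)=|D|^2.$$

Let $g=(\log N+2\kappa\log h)/\alpha$, so that $e^g=N^{p/2}h^{p\kappa}$. Combining the last two displays gives
$$\begin{aligned}
\alpha^2\big(\mathcal Lg+Q(g)\big)
&\ge-2\alpha\beta\operatorname{Re}\langle A,B\rangle+\alpha|D|^2+\beta|A+B+D|^2-\alpha|\beta A+D|^2\\
&=\beta\Big(|A+B+D|^2-2\alpha\operatorname{Re}\langle A,B+D\rangle-\alpha\beta|A|^2\Big)\\
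&=\beta\,|B+D-\kappa A|^2.
\end{aligned}$$
Thus $\mathcal Le^g\ge0$.

**Step 3: integration.** Set
$$J(\tau)=\iint e^{g(\tau,u,z)}\,d\gamma_{\beta\tau}(u)\,d\gamma_{\alpha(1-\tau)}(z).$$
The function $e^g$ is smooth, and it and its derivatives grow at most polynomially, uniformly in $\tau$. Hence $J$ is continuous on $[0,1]$, and on $(0,1)$,
$$J'(\tau)=\iint\mathcal Le^g\,d\gamma_{\beta\tau}\,d\gamma_{\alpha(1-\tau)}\ge0.$$
Let $\varepsilon\to0$ in the inequality $J(0)\le J(1)$. The endpoint formulas give
$$\alpha^{-n}\beta^{-np}\|V\,Pf\|_p^p\le\beta^{-n}\|(M_pV)f\|_p^p,$$
which is (1).

Polynomials are dense in $L^p(\gamma_\beta)$ and both weights are bounded, so (1) extends to all $f\in L^p(\lambda)$. Every bounded measurable $V\ge0$ is an almost everywhere limit of a uniformly bounded sequence of weights as in Step 1. Dominated convergence gives (1) for bounded $V$, and monotone convergence gives it for all $V$.

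For $p=2$, take $V$ bounded and $f$ bounded with compact support. As $p\uparrow2$,
$$M_pV(w)=(2\kappa)^{-n\kappa}\big\|Ve^{-|\cdot-w|^2/2}\big\|_{L^{1/\kappa}(\lambda)}\longrightarrow M_2V(w)$$
boundedly. So (1) passes to the limit. Density and monotone convergence again remove the restrictions.

**Step 4: optimality.** For $1<p\le2$ and $\zeta\in\mathbb C^n$, put
$$f_\zeta(w)=\beta^{-n/p}\exp\Big(-\frac{|w-\zeta|^2}{p\beta}+i\operatorname{Im}\langle w,\zeta\rangle\Big).$$
The operator $P$ commutes with the twisted translations $f\mapsto e^{i\operatorname{Im}\langle\cdot,\zeta\rangle}f(\cdot-\zeta)$. Also $Pf_0=\beta^{n/p'}e^{-|z|^2/2}$. Therefore
$$|f_\zeta|^p\,d\lambda=d\gamma_{2/p'}(\cdot-\zeta),\qquad |Pf_\zeta|^p\,d\lambda=C_p^{np}\,d\gamma_{2/p}(\cdot-\zeta). \tag{10}$$
Thus equality holds in (1) for $V\equiv1$ and $f=f_\zeta$. For $p=1$, approximations of a point mass show that the constant $2^n$ is optimal.

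Now let $1<p<2$, and suppose (1) holds with $(\mu*V^\nu)^{1/\nu}$. Take $f=f_0$ and $V=1+\varepsilon\psi$, with $\psi$ real, bounded and continuous. Equality holds at $\varepsilon=0$, so the two sides have the same derivative there:
$$\int\psi\,d\gamma_\alpha=\int(\mu*\psi)\,d\gamma_\beta.$$
Taking Fourier transforms gives $\mu=\gamma_{\alpha-\beta}=\gamma_{2\kappa}$.

Next take $V=e^{-|z|^2/2}$. Then $(\mu*V^\nu)^{1/\nu}$ is a constant multiple of $e^{-|w|^2/(2+2\kappa\nu)}$. The assumed inequality says that $G_{1,b,1}$ is bounded on $L^p(\lambda)$, where $b=\kappa\nu/(2+2\kappa\nu)$. Lemma 4 forces $4b\ge1$, that is, $\nu\ge1/\kappa$. ∎

## 4. A model operator

For $m\ge0$ and $\omega>0$, define
$$R_{m,\omega}\phi(z)=\int e^{-m|z|^2+\omega\langle z,w\rangle-m|w|^2}\phi(w)\,d\gamma(w).$$
As a map $L^p(\gamma)\to L^q(\gamma)$, it is isometrically equivalent to $G_{x+m,y+m,\omega}$. So (6) gives
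$$\mathcal N_r=(1+m/x)^{nx}(1+m/y)^{ny}\,\|R_{m,\omega}\|_{[r]}\quad\text{when }\omega^2=4\rho^2(x+m)(y+m). \tag{11}$$
The same relation holds for the scalar norms.

**Proposition 5.** *Let $1\le p,q,r\le\infty$, $\theta=\max(1/r,1/r')$ and $\eta=1-\theta$. Let $m\ge0$ satisfy $\eta+m>0$. Put*
$$\omega=2\sqrt{(\theta+m)(\eta+m)},\qquad c=(1+m/\theta)^{-\theta}(1+m/\eta)^{-\eta}.$$
*Then $R=R_{m,\omega}:L^p(\gamma)\to L^q(\gamma)$ satisfies $\|R\|_{[r]}\ge c^n$. Equality holds if*
$$x,y\ge\eta\qquad\text{and}\qquad(x+m)(y+m)\ge(\theta+m)(\eta+m). \tag{12}$$

*Proof.* The kernel of $R$ is Hermitian, and the statement is symmetric in $x$ and $y$. By duality we may therefore assume $r=1/\theta\le2$. Put $\kappa=\theta-\eta=2/r-1$.

Introduce the variables $Z=\sqrt{2(\theta+m)}\,z$ and $W=\sqrt{2(\eta+m)}\,w$. If $f(W)=e^{-\theta|w|^2}\phi(w)$, then
$$Pf(Z)=\big(2(\eta+m)\big)^n e^{-\theta|z|^2}R\phi(z). \tag{13}$$
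In particular,
$$\frac{\|R\phi\|_{L^r(\gamma)}}{\|\phi\|_{L^r(\gamma)}}=\frac{c^n}{C_r^n}\cdot\frac{\|Pf\|_{L^r(\lambda)}}{\|f\|_{L^r(\lambda)}}. \tag{14}$$

*Lower bound.* If $r=1$, the operator whose kernel is the modulus of that of $R$ sends $1$ to the constant $(1+m)^{-n}=c^n$. This proves the bound in that case.

If $r>1$, let $\phi_\zeta$ correspond to the function $f_\zeta$ in (10), taken with exponent $r$. We have
$$\gamma_{2\eta}*\gamma_{2m}=\gamma_{2(\eta+m)},\qquad\gamma_{2\theta}*\gamma_{2m}=\gamma_{2(\theta+m)}.$$
By (10) and (13), the two functions
$$w\mapsto\int|\phi_\zeta(w)|^r\,d\gamma_{2m}(\zeta),\qquad z\mapsto\int|R\phi_\zeta(z)|^r\,d\gamma_{2m}(\zeta)$$
are therefore constant. Integrating against $\gamma$ and using (14) shows that the second constant is $c^{nr}$ times the first. This $L^r(\gamma_{2m})$-valued test function gives $\|R\|_{[r]}\ge c^n$ for all $p$ and $q$.

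*Upper bound.* Assume (12). Replacing $x,y$ by $\min(x,\theta),\min(y,\theta)$ preserves (12). It can only increase the norm, since $\gamma$ is a probability measure. So we may assume $x,y\in[\eta,\theta]$, and then $p,q\ge r$.

If $r=2$, then $p=q=2$, and the bound follows from (14) and Theorem 1 with $V\equiv1$.

Let $r<2$. In the variables $z,w$, Theorem 1 states that for every $h\ge0$,
$$\int|R\phi|^r\,h^{2-r}\,d\gamma\le c^{nr}\int|\phi|^r\,(Uh)^{2-r}\,d\gamma. \tag{15}$$
Here $U$ is the Ornstein–Uhlenbeck operator
$$Uh(w)=\int h\big(\delta w+\sqrt{1-\delta^2}\,\xi\big)\,d\gamma(\xi),\qquad\delta^2=\frac{\eta+m}{\theta+m}.$$
Nelson's hypercontractivity theorem [N] says that, for $X,Y\in[0,1]$,
$$\|Uh\|_{L^{1/Y}(\gamma)}\le\|h\|_{L^{1/(1-X)}(\gamma)}\qquad\text{if }\ \delta^2(1-X)(1-Y)\le XY. \tag{16}$$
Take $X=(x-\eta)/\kappa$ and $Y=(y-\eta)/\kappa$. The condition in (16) follows from (12) and the identity
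$$(\theta+m)(x-\eta)(y-\eta)-(\eta+m)(\theta-x)(\theta-y)=\kappa\big[(x+m)(y+m)-(\theta+m)(\eta+m)\big].$$
Moreover,
$$(2-r)(q/r)'=\frac1{1-X},\qquad(2-r)(p/r)'=\frac1Y.$$
Hence $\|h^{2-r}\|_{(q/r)'}\le1$ implies $\|(Uh)^{2-r}\|_{(p/r)'}\le1$. For such $h$, sum (15) over a finite family $(\phi_j)$ and apply Hölder's inequality:
$$\int\sum_j|R\phi_j|^r\,h^{2-r}\,d\gamma\le c^{nr}\Big\|\sum_j|\phi_j|^r\Big\|_{p/r}.$$
The supremum of the left side over these $h$ is $\|\sum_j|R\phi_j|^r\|_{q/r}$. Thus $\|R\|_{[r]}\le c^n$. ∎

## 5. Proof of Theorem 2

By (7), we must show that $\mathcal N_r=E(1/r)^n$. For use in Section 6, we also show that
$$\mathcal N\ge1,\qquad \mathcal N_r\ge E(1/r)^n\quad\text{for every }r, \tag{17}$$
without the hypothesis on $r$. Let $\theta$ and $\eta$ be as in Proposition 5, so that $E(1/r)=E(\theta)$.

Suppose first that $p=1$. By Minkowski's inequality and approximation of point masses, all the norms of $G_{a,b,t}$ equal the supremum over $w$ of the $L^q$ norm of its kernel in $z$. This supremum is
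$$\sup_w\,(x/a)^{nx}e^{(\rho^2-1)b|w|^2}=(x/a)^{nx}.$$
So $\mathcal N=\mathcal N_r=1$. Also $E(\theta)=1$, because $(x+u)u\le(\theta+u)(\eta+u)$.

Now let $p>1$, so that $x,y>0$. Like $\mathcal N_r$, the quantity $E(\theta)$ is nondecreasing and left-continuous in $\rho$. We may therefore assume $\rho<1$, and then the supremum in (2) is attained at some $m\ge0$. Since $R_{0,\omega}1=1$, formula (11) gives $\mathcal N\ge1$.

We use two elementary implications:
$$x+y\le1\ \text{ and }\ xy\ge\theta\eta\quad\Longrightarrow\quad x,y\ge\eta, \tag{18}$$
$$x+y\ge1\ \text{ and }\ x,y\ge\eta\quad\Longrightarrow\quad xy\ge\theta\eta. \tag{19}$$
The first holds because $x(1-x)$ and $y(1-y)$ are both at least $xy$. The second follows from $(x-\eta)(y-\eta)\ge0$. Note that $p\le q$ means $x+y\le1$. When $q<p$, the hypothesis on $r$ means $x,y\ge\eta$.

**Case $m>0$.** Equation (3) holds, so the values of $\omega$ in (11) and in Proposition 5 coincide. The proposition and (4) give $\mathcal N_r\ge E(\theta)^n$, with equality if (12) holds.

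The second condition in (12) follows from (3) and $\rho\le1$. If $q<p$, the first condition is the hypothesis. If $p\le q$, the second condition implies $xy\ge\theta\eta$, and (18) gives the first.

**Case $m=0$.** Here $E(\theta)=1$, so (17) is already proved. Maximality at $m=0$ forces $\rho^2xy\le\theta\eta$, and in particular $\eta>0$. By (11), it remains to show that $\|R_{0,\omega}\|_{[r]}\le1$ for $\omega^2=4\rho^2xy$.

Suppose $xy\ge\theta\eta$. Then $x,y\ge\eta$, by the hypothesis or by (18). Proposition 5 gives $\|R_{0,2\sqrt{\theta\eta}}\|_{[r]}=1$. Since $\omega\le2\sqrt{\theta\eta}$, Lemma 4 gives the required bound.

Suppose $xy<\theta\eta$. Then $p\le q$, by the hypothesis and (19). Choose $1<r_1<\min(r,r')$ with $1/(r_1r_1')=xy$. The preceding paragraph applies to both $r_1$ and $r_1'$. The Riesz–Thorin theorem for mixed norms [BP] then gives the bound $1$ for every exponent between them, including $r$.

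This proves the main formula and (17).

**The special cases.** Item 2 follows from the third fact in Section 2.

If $p\le q$, then $(x+u)(y+u)\le(\frac12+u)^2$, so $E(1/2)=1$. Hence $1\le\mathcal N\le\mathcal N_2=1$, which is item 3.

In item 1 we have $\rho=1$, $x+y=1$ and $\mathcal A=C_p$. The integrand in (2) has the constant sign of $xy-\theta\eta$. If $xy\le\theta\eta$, then $E(\theta)=1$ and $C_r\le C_p$. Otherwise, letting $m\to\infty$ gives
$$E(\theta)=\frac{\theta^\theta\eta^\eta}{x^xy^y}=\frac{C_r}{C_p}>1.$$
This proves (5). ∎

## 6. Proof of Theorem 3

Here $x+y>1$ and $x,y\ge\theta_*$. By (19), $xy\ge\theta_*(1-\theta_*)$.

**Upper bounds.** Theorem 2 with $r=1/\theta_*$ gives
$$\mathcal N\le\mathcal N_r=E(\theta_*)^n,$$
which is the inequality in (b).

Put $R=R_{0,\omega}$ with $\omega^2=4\rho^2xy$, so that $\mathcal N=\|R\|\ge1$. Suppose $\omega^2\le4\theta_*(1-\theta_*)$. Proposition 5 with $m=0$ and $r=1/\theta_*$, together with Lemma 4, gives $\mathcal N=1$. This is the "if" part of (a).

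The remaining assertions about $\mathcal N$ are unchanged by duality. If $q>2$, we replace $(p,q)$ by $(q',p')$. So it suffices to treat the two ranges $q\le2\le p$ and $q<p<2$.

**Necessity in (a).** Suppose that $R:L^p(\gamma)\to L^q(\gamma)$ is a contraction. For $k>0$ and $u\ge0$, define
$$\psi_k(u)=\frac1{2\pi}\int_0^{2\pi}|1+ue^{i\vartheta}|^k\,d\vartheta-1.$$
This function is nondecreasing, by subharmonicity. It satisfies $\psi_k(u)\sim k^2u^2/4$ as $u\to0$ and $\psi_k(u)\sim u^k$ as $u\to\infty$.

Let $g$ be bounded with compact support. Apply the contraction inequality to $1+ue^{i\vartheta}g$, using $R1=1$. Raise it to the power $q$ and average over $\vartheta$. Since $q<p$, Jensen's inequality gives
$$1+\int\psi_q(u|Rg|)\,d\gamma\le\Big(1+\int\psi_p(u|g|)\,d\gamma\Big)^{q/p}.$$
Hence, for every $u>0$,
$$\int\psi_q(u|Rg|)\,d\gamma\le\int\psi_p(u|g|)\,d\gamma. \tag{20}$$

If $q\le2\le p$, divide (20) by $u^2$ and let $u\to0$. Fatou's lemma shows that $R$ is bounded on $L^2(\gamma)$. Lemma 4 then gives $\omega^2\le1=4\theta_*(1-\theta_*)$.

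If $q<p<2$, fix $r\in(p,2)$. The integrals $\int_0^\infty\psi_k(u)u^{-r-1}du$ are finite and positive for $k=p$ and $k=q$. Multiplying (20) by $u^{-r-1}$ and integrating in $u$ therefore shows that $R$ is bounded on $L^r(\gamma)$. On that space $R$ is equivalent to $G_{1/r,1/r',\omega}$, so Lemma 4 gives $\omega^2\le4/(rr')$. Letting $r\downarrow p$ yields $\omega^2\le4\theta_*(1-\theta_*)$. This proves (a).

**Lower bounds in (b) and (c).** Take $r=2$ if $q\le2\le p$, and any $r\in(p,2)$ if $q<p<2$. Let $\xi,\xi_1,\xi_2,\dots$ be independent, identically distributed, rotation-invariant complex $r$-stable variables. Then $\|\xi\|_p<\infty$, and $\sum_jc_j\xi_j$ has the distribution of $\|(c_j)\|_{\ell^r}\,\xi$. For any finite family $(\phi_j)$,
$$\begin{aligned}
\|\xi\|_q\,\big\|\,\|(R\phi_j)\|_{\ell^r}\big\|_q
&=\Big(\mathbb E\Big\|R\sum_j\xi_j\phi_j\Big\|_q^q\Big)^{1/q}\\
&\le\mathcal N\Big(\mathbb E\Big\|\sum_j\xi_j\phi_j\Big\|_p^p\Big)^{1/p}
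=\mathcal N\,\|\xi\|_p\,\big\|\,\|(\phi_j)\|_{\ell^r}\big\|_p.
\end{aligned}$$
Together with (17), this gives
$$\mathcal N\ge\frac{\|\xi\|_q}{\|\xi\|_p}\,E(1/r)^n. \tag{21}$$

For $r=2$ the variable $\xi$ is a complex Gaussian, and the ratio in (21) is $\Gamma(1+q/2)^{1/q}/\Gamma(1+p/2)^{1/p}$. This proves (c), and also the limit in (b) when $q\le2\le p$.

For $q<p<2$, inequality (21) gives $\liminf_n\mathcal N^{1/n}\ge E(1/r)$ for every $r\in(p,2)$. The function $E$ is a supremum of continuous functions of $\theta$, so it is lower semicontinuous. Letting $r\downarrow p$ gives
$$\liminf_{n\to\infty}\mathcal N^{1/n}\ge E(1/p)=E(\theta_*).$$
With the upper bound and (7), this proves (b). ∎
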